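\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sfh}{\mathsf{H}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dg}{\dagger}
\newcommand{\is}{i^{\star}}
\newcommand{\js}{j^{\star}}
\newcommand{\ms}{m^{\star}}

\begin{document}

\title{Why Not to Code Across Time: A Short Proof for Space-Time Coding with Feedback}
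\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A multi-antenna transmitter that receives a few bits of channel feedback can spread its
symbols over space and time, or it can send them along one beam. Lin, Raghavan and Veeravalli
compared these options for orthogonal linear dispersion codes, with codebooks that pair $N_1$
unitary matrices with $N_2$ power allocations. They proved that beamforming maximizes the
average mutual information when $N_2$ is at least the number of transmit antennas, and the
average received $\snr$ otherwise. We derive both statements from a single one-line
inequality for conditional means. Conditioning on the channel gives the first, and
conditioning on the index of the selected power allocation gives the second. The proof is
self-contained and applies to every fading distribution of finite power, every input
constellation and every $\snr$.
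\end{abstract}

\section{Introduction}
\label{sec:intro}
The best use of several transmit antennas depends on what the transmitter knows about the
fading. Without channel state information (CSI), orthogonal space-time block
codes~\cite{tarokh} provide diversity and can be decoded one symbol at a time. With a low-rate
feedback link, the receiver can instead select a beam from a codebook~\cite{love}. Schemes
that combine the two have been designed for imperfect channel estimates~\cite{jongren} and for
noisy quantized feedback~\cite{ekbatani}. All of these are linear dispersion (LD)
codes~\cite{hassibi}. The LD codes that admit symbol-wise decoding are characterized by an
orthogonality constraint~\cite{jiang}, and their mutual information is studied
in~\cite{tanaka,linveer}.

Lin, Raghavan and Veeravalli~\cite{lrv} asked which orthogonal LD codes should be used with
$B$ bits of feedback and $N_t$ transmit antennas. Their codebooks combine $N_1$ fixed unitary
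matrices with $N_2$ adjustable power allocations, where $N_1N_2 = 2^B$. Their main result has
two parts. If $N_2 \geq N_t$, rank-one allocations maximize the average mutual information
({\em strong optimality}, \cite[Theorem~4]{lrv}). If $N_2 < N_t$, they maximize the average
received $\snr$ ({\em weak optimality}, \cite[Theorem~5]{lrv}).

The two parts are proved separately in~\cite{lrv}, and we know of no later proof. The first
follows from a short pointwise bound. For the second, a maximum of weighted sums is bounded by
an $N_2$-fold sum of maxima, using an auxiliary inequality that is established by
induction~\cite[Prop.~3]{lrv}. This amounts to maximizing a convex function over a product of
simplices, and it can be abbreviated by appealing to extreme points. Even so, the first part
would need its own argument, because the average mutual information is not convex in the
power allocations. {\em Our aim is to prove both parts in one step, with no auxiliary
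inequality and no convexity argument.}

The closest precedent for our method is the work of Narula, Lopez, Trott and
Wornell~\cite{narula}. They showed that expected $\snr$ is maximized by beamforming along the
dominant eigenvector of the channel correlation matrix conditioned on the side information.
Improving a codebook while the quantizer is held fixed is also the centroid step of Lloyd's
algorithm~\cite{lloyd}. We borrow this idea. The result of~\cite{narula} does not apply as it
stands, since its beams need not be columns of the prescribed unitary matrices, nor respect
the product form of the codebook. What we add is the choice of the conditioning variable. It
preserves the product form, and it is the only difference between the two parts.

\noindent {\bf{\emph{Contributions:}}}
\begin{itemize}
\item
We prove strong and weak optimality together (Theorem~\ref{thm_main}). {\em The whole
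computation is the single line~(\ref{eq_key}).} The only information-theoretic fact it needs
is that mutual information does not decrease with $\snr$.

\item
We also prove the supporting facts that connect the objective of~\cite{lrv} to actual LD
codes, and we recover the perfect CSI result~\cite[Theorem~3]{lrv}. Here the chain rule
replaces two results quoted in~\cite{lrv}: the decoupling theorem for orthogonal codes, and
the relation between mutual information and mean squared error~\cite{guo}.

\item
The proof converts any given codebook into a rank-one codebook that is at least as good. For
average $\snr$, it does so without changing the feedback rule, so weak optimality extends to
noisy or delayed feedback.
\end{itemize}

\noindent {\bf{\emph{Notations:}}}
We write $(\cdot)^{\dg}$ for conjugate transposition, $\trace(\cdot)$ for trace, $\E[\cdot]$
for expectation and $h(\cdot)$ for differential entropy. The norm $\|\cdot\|$ is the Euclidean
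or Frobenius norm, $\be_m$ is the $m$-th standard basis row vector, and $\imath = \sqrt{-1}$.
Ties in a maximization are resolved in favor of the first index. Results of~\cite{lrv} are
numbered as in the arXiv version.

\section{System Setup}
\label{sec:setup}

\subsection{Channel Model}
Over a fading block of $N_c$ symbol periods, the $N_r$ receive antennas observe
\begin{equation}
\bY = \sqrt{\frac{\rho}{N_t}} \, \bH \bX + \bW, \nonumber
\end{equation}
where $\rho > 0$, $\bX \in \C^{N_t \times N_c}$, and $\bW$ has i.i.d.\ $\mathcal{CN}(0,1)$
entries. The channel $\bH \in \C^{N_r \times N_t}$ is known at the receiver, and $\sfh$
denotes a realization of it. We require only $\E[\|\bH\|^2] < \infty$, which covers all the
correlated Rayleigh models of~\cite{lrv}.

\subsection{Signaling Scheme - Orthogonal LD Codes}
An LD code with $K$ symbols is given by
\begin{equation}
\bX = \sum_{k=1}^K \bA_k x_k, \qquad \sum_{k=1}^K \trace(\bA_k \bA_k^{\dg}) \leq N_t N_c .
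\nonumber
\end{equation}
The $x_k$ are i.i.d.\ copies of a real random variable $x$ of mean zero and variance one. The
symbols, the channel and the noise are mutually independent. The code is {\em orthogonal} if
\begin{equation}
\label{eq_goc}
\bA_k \bA_l^{\dg} + \bA_l \bA_k^{\dg} = \mathbf{0} \quad \text{for all } k \neq l.
\end{equation}
We define its average covariance and its received $\snr$ by
\begin{equation}
\bQ = \frac{1}{K} \sum_{k=1}^K \bA_k \bA_k^{\dg}, \qquad
\gamma(\bQ) = \frac{\rho}{N_t} \trace(\bH \bQ \bH^{\dg}). \nonumber
\end{equation}
The power constraint then reads $\trace(\bQ) \leq P$, where $P = N_tN_c/K$.

For $K \leq 2N_c$, let $\bv_1, \ldots, \bv_K$ be the first $K$ of the row vectors
$\be_1, \imath \be_1, \ldots, \be_{N_c}, \imath \be_{N_c}$. {\em Beamforming} along a unit
vector $\bu \in \C^{N_t}$ is the code $\bA_k = \sqrt{P} \, \bu \bv_k$, as in~\cite{lrv}. It has
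$\bQ = P \bu \bu^{\dg}$, and it is orthogonal because $\mathrm{Re}(\bv_k \bv_l^{\dg}) = 0$ for
$k \neq l$. Each symbol occupies a single symbol period, so there is no coding across time.

Finally, let
\begin{equation}
f(a) = I(x; \sqrt{a} \, x + n), \qquad a \geq 0, \nonumber
\end{equation}
where $n \sim \mathcal{N}(0, 1/2)$ is independent of $x$. The function $\varphi$
of~\cite{lrv} is $f + h(n)$. By data processing, $f$ is non-decreasing: an output at a lower
$\snr$ can be produced from one at a higher $\snr$ by scaling it and adding independent noise.

\section{Optimal Signaling Schemes}
\label{sec:signaling}
This section explains why $Kf(\gamma(\bQ))$ is the right objective, and it settles the case of
perfect CSI. The proof of the main theorem in Sec.~\ref{sec:quantized} does not depend on it.

\subsection{From Mutual Information to Received $\snr$}
\begin{prop}
\label{prop_basic}
The following statements hold.
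\begin{enumerate}
\item An orthogonal LD code has at most $2N_c$ non-zero dispersion matrices.
\item The function $f$ is strictly concave and strictly increasing, with $f(0) = 0$.
\item Every LD code satisfies $I(\bX; \bY | \bH = \sfh) \leq K f(\gamma(\bQ))$, and
beamforming achieves equality.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Zero dispersion matrices can be discarded, so we take $K \leq 2N_c$ from now on.

\subsection{Perfect CSI at the Transmitter}
\begin{thm}[{\cite[Theorem~3]{lrv}}]
\label{thm_perfect}
Let $\sfh \neq \mathbf{0}$, and let $\lambda$ be the largest eigenvalue of $\sfh^{\dg}\sfh$,
with unit eigenvector $\bu$. The largest mutual information of an orthogonal LD code with $K$
symbols is $K f(\rho N_c \lambda / K)$, and beamforming along $\bu$ attains it. This value is
strictly increasing in $K$, so an optimal code has $K = 2N_c$.
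\end{thm}
\begin{IEEEproof}
We have $\trace(\sfh \bQ \sfh^{\dg}) \leq \lambda P$, with equality for
$\bQ = P\bu\bu^{\dg}$. Prop.~\ref{prop_basic} now gives the first claim. The second holds
because strict concavity and $f(0) = 0$ make $f(a)/a$ strictly decreasing.
\end{IEEEproof}

\section{Quantized CSI at the Transmitter}
\label{sec:quantized}
Fix $N_t \times N_t$ unitary matrices $\bU_1, \ldots, \bU_{N_1}$. Following~\cite{lrv}, a
{\em codebook} consists of the $N_1N_2 = 2^B$ covariance matrices
\begin{equation}
\bQ^{i,j} = \bU_i \bL_j \bU_i^{\dg}, \qquad
\bL_j = P \, \diag(\alpha_{j1}, \ldots, \alpha_{jN_t}), \qquad
\alpha_{jm} \geq 0, \quad \sum_{m=1}^{N_t} \alpha_{jm} \leq 1, \nonumber
\end{equation}
where $1 \leq i \leq N_1$ and $1 \leq j \leq N_2$. The weights $\alpha_{jm}$ are the design
variables. The codebook is {\em rank-one} if each $\bL_j$ equals $P \, \diag(\be_{m_j})$ for
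some mode $m_j$.

Let $\bu_{im}$ be the $m$-th column of $\bU_i$. Then
\begin{equation}
\label{eq_linear}
\gamma(\bQ^{i,j}) = \sum_{m=1}^{N_t} \alpha_{jm} s_{im}, \qquad
s_{im} = \frac{\rho N_c}{K} \| \bH \bu_{im} \|^2 ,
\end{equation}
and each $s_{im}$ is non-negative and integrable. The receiver feeds back the pair
$(\is, \js)$ that maximizes~(\ref{eq_linear}), and we write $\Gamma$ for the maximum. This
pair is a function of $\bH$. It also maximizes $f(\gamma(\bQ^{i,j}))$, since $f$ is
non-decreasing. The two objectives of~\cite{lrv} are therefore the average mutual information
$\E[Kf(\Gamma)]$ and the average received $\snr$ $\E[\Gamma]$.

\subsection{Strong and Weak Optimality of Rank-One Codebooks}
\begin{thm}[{\cite[Theorems~4 and~5]{lrv}}]
\label{thm_main}
For every choice of $\{\bU_i\}$, $K$, $\rho$, input distribution and channel distribution:
\begin{enumerate}
\item If $N_2 \geq N_t$, a rank-one codebook maximizes $\E[Kf(\Gamma)]$.
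\item For every $N_2$, a rank-one codebook maximizes $\E[\Gamma]$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
There are finitely many rank-one codebooks, so it suffices to show that any given codebook is
matched or beaten by one of them. Let $Z = \bH$ in part 1 and $Z = \js$ in part 2, and put
\begin{equation}
\ms = \arg\max_{m} \, \E[ s_{\is m} \,|\, Z ]. \nonumber
\end{equation}
Then $\ms$ takes at most $N_2$ values: in part 1 because $N_t \leq N_2$, and in part 2 because
it is a function of $\js$. Choose a rank-one codebook whose modes $m_1, \ldots, m_{N_2}$
include all these values, and let $\Gamma' = \max_{i,j} s_{i m_j}$ be its received $\snr$.
Since $\js$ and $\ms$ are both functions of $Z$,
\begin{equation}
\label{eq_key}
\E[\Gamma \,|\, Z]
= \sum_{m=1}^{N_t} \alpha_{\js m} \, \E[ s_{\is m} \,|\, Z]
\stackrel{(a)}{\leq} \E[ s_{\is \ms} \,|\, Z]
\stackrel{(b)}{\leq} \E[\Gamma' \,|\, Z],
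\end{equation}
where (a) uses the definition of $\ms$ and $\sum_m \alpha_{\js m} \leq 1$, and (b) uses
$\ms \in \{m_1, \ldots, m_{N_2}\}$. For $Z = \bH$, (\ref{eq_key}) says that
$\Gamma \leq \Gamma'$, and part 1 follows because $f$ is non-decreasing. For $Z = \js$, taking
expectations gives part 2.
\end{IEEEproof}

The theorem carries over from covariance matrices to codes. Take any LD codes with average
covariances $\bQ^{i,j}$, whether or not their symbols have equal powers. By
Prop.~\ref{prop_basic}, none has mutual information above $Kf(\Gamma)$. A rank-one codebook is
realized by beamforming along the vectors $\bu_{im_j}$, and these codes are orthogonal and
meet the bound of Prop.~\ref{prop_basic} with equality. {\em Hence both optima are attained by
orthogonal LD codes that use uniform symbol power and do not code across time.}

\subsection{Weak Optimality with Imperfect Feedback}
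Up to and including step (a), the argument with $Z = \js$ never uses the fact that
$(\is,\js)$ is a maximizer. So let $(\is, \js)$ be whatever pair reaches the transmitter,
possibly after errors or delay, with an arbitrary joint distribution with $\bH$. Set
\begin{equation}
m_j = \arg\max_m \, \E[ s_{\is m} \,|\, \js = j ], \nonumber
\end{equation}
with $m_j$ arbitrary if $j$ has probability zero. Then
$\E[\gamma(\bQ^{\is,\js})] \leq \E[s_{\is m_{\js}}]$. Thus we may keep the feedback rule and
replace each $\bL_j$ by $P\,\diag(\be_{m_j})$ with no loss in average received $\snr$.

A codebook of arbitrary covariances $\bU_\ell \bL_\ell \bU_\ell^{\dg}$, with no product form,
is the special case in which $\is = \js$ always. There we recover the optimality of
beamforming for expected $\snr$ found in~\cite{narula}.

\section{Conclusion}
Strong and weak optimality come from the same operation: move all the power to the mode with
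the largest conditional mean gain. {\em If the codebook has room for every mode, we can
condition on the channel, and the comparison holds in every fading block. Otherwise, we
condition on the index of the power allocation, and the comparison holds on average.} As
in~\cite{lrv}, strong optimality is a statement about codebooks of product form. We make no
claim about the mutual information of the best unstructured codebook of a given size.

\appendix[Proof of Proposition~\ref{prop_basic}]
The tools below are standard. The real orthogonality used in part 1 appears
in~\cite{tanaka}, and the bound $2N_c$ is stated for rank-one codes in~\cite[Prop.~1]{lrv}.
Concavity of $f$ is~\cite[Corollary~1]{guo}. We prove it by the familiar diminishing-returns
property of conditionally independent observations, which is close in spirit to the
incremental channel of~\cite{guo}. The symbol-wise bound and the averaging step in part 3 are
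those used in~\cite{lrv}.

\noindent {\bf{\emph{Part 1:}}}
For each non-zero $\bA_k$, the row vectors $\bz$ with $\bz\bA_k = \mathbf{0}$ form a proper
subspace of $\C^{N_t}$. Choose $\bz$ outside these finitely many subspaces.
By~(\ref{eq_goc}), $\mathrm{Re}(\bz\bA_k\bA_l^{\dg}\bz^{\dg}) = 0$ for $k \neq l$. The
corresponding vectors $\bz\bA_k$ are thus non-zero and pairwise orthogonal in
$\C^{N_c} \cong \mathbb{R}^{2N_c}$, so there are at most $2N_c$ of them.

\noindent {\bf{\emph{Part 2:}}}
Clearly $f(0) = 0$. Given observations $y_r = \sqrt{a_r}\,x + n_r$ with independent
$\mathcal{N}(0,1/2)$ noises, the sum $\sum_r \sqrt{a_r}\,y_r$ is a sufficient statistic for
$x$. Together they therefore carry information $f(\sum_r a_r)$. Take
$(a_0,a_1,a_2) = (a,b,b)$ with $a \geq 0$ and $b > 0$. By the chain rule,
\begin{align}
f(a+b) - f(a) &= h(y_2 | y_0) - h(n), \nonumber \\
f(a+2b) - f(a+b) &= h(y_2 | y_0, y_1) - h(n). \nonumber
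\end{align}
The first line lies between $0$ and $\frac{1}{2}\log(1+2b)$, since $y_2$ has variance
$b + \frac12$. Hence $f$ is continuous. The first line exceeds the second by
$I(y_1;y_2|y_0)$. Given $y_0$, the distribution of $x$ has a positive density with respect to
its prior, so $\mathrm{Cov}(y_1,y_2|y_0) = b \, \mathrm{Var}(x|y_0) > 0$. It follows that
$I(y_1;y_2|y_0) > 0$. Thus $f$ is continuous and strictly midpoint concave, and hence strictly
concave. Being also non-decreasing, it is strictly increasing.

\noindent {\bf{\emph{Part 3:}}}
Fix $\bH = \sfh$. The chain rule and the independence of the symbols give
\begin{align}
I(\bX;\bY) = \sum_{k=1}^K I\big(x_k; \bY, (x_l)_{l<k}\big)
&\leq \sum_{k=1}^K I\big(x_k; \bY, (x_l)_{l \neq k}\big) \nonumber \\
&\stackrel{(a)}{=} \sum_{k=1}^K f\Big(\frac{\rho}{N_t}\|\sfh\bA_k\|^2\Big)
\stackrel{(b)}{\leq} K f(\gamma(\bQ)). \nonumber
\end{align}
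In (a), we subtract the known symbols from $\bY$ and project onto the real span of
$\sfh\bA_k$. Step (b) is the concavity of $f$.

For beamforming along $\bu$, both sides vanish if $\sfh\bu = \mathbf{0}$. Otherwise, the first
$K$ real coordinates of $(\sfh\bu)^{\dg}\bY/\|\sfh\bu\|$ are
$\sqrt{\gamma(\bQ)}\,x_k + n_k$, with i.i.d.\ $n_k \sim \mathcal{N}(0,1/2)$. These $K$
independent channels carry information $Kf(\gamma(\bQ))$, so equality holds.
\hfill $\blacksquare$

\begin{thebibliography}{12}

\bibitem{tarokh}
V.~Tarokh, H.~Jafarkhani, and A.~R. Calderbank, ``Space-time block codes from orthogonal
designs,'' {\em IEEE Trans. Inf. Theory}, vol.~45, no.~5, 1999.

\bibitem{love}
D.~J. Love, R.~W. Heath, Jr., and T.~Strohmer, ``Grassmannian beamforming for multiple-input
multiple-output wireless systems,'' {\em IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{jongren}
G.~J\"ongren, M.~Skoglund, and B.~Ottersten, ``Combining beamforming and orthogonal space-time
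block coding,'' {\em IEEE Trans. Inf. Theory}, vol.~48, no.~3, 2002.

\bibitem{ekbatani}
S.~Ekbatani and H.~Jafarkhani, ``Combining beamforming and space-time coding using noisy
quantized feedback,'' arXiv:0804.3430, 2008.

\bibitem{hassibi}
B.~Hassibi and B.~M. Hochwald, ``High-rate codes that are linear in space and time,''
{\em IEEE Trans. Inf. Theory}, vol.~48, no.~7, 2002.

\bibitem{jiang}
Y.~Jiang, R.~Koetter, and A.~C. Singer, ``On the separability of demodulation and decoding for
communications over multiple-antenna block-fading channels,'' {\em IEEE Trans. Inf. Theory},
vol.~49, no.~10, 2003.

\bibitem{tanaka}
K.~Tanaka, R.~Matsumoto, and T.~Uyematsu, ``Maximum mutual information of space-time block
codes with symbolwise decodability,'' arXiv:cs/0410041, 2004.

\bibitem{linveer}
C.~Lin and V.~V. Veeravalli, ``Optimal linear dispersion codes for correlated MIMO channels,''
{\em IEEE Trans. Wireless Commun.}, vol.~7, no.~2, 2008.

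\bibitem{lrv}
C.~Lin, V.~Raghavan, and V.~V. Veeravalli, ``To code or not to code across time: Space-time
coding with feedback,'' arXiv:0711.3545, 2007.

\bibitem{narula}
A.~Narula, M.~J. Lopez, M.~D. Trott, and G.~W. Wornell, ``Efficient use of side information in
multiple-antenna data transmission over fading channels,'' {\em IEEE J. Sel. Areas Commun.},
vol.~16, no.~8, 1998.

\bibitem{lloyd}
S.~P. Lloyd, ``Least squares quantization in PCM,'' {\em IEEE Trans. Inf. Theory}, vol.~28,
no.~2, 1982.

\bibitem{guo}
D.~Guo, S.~Shamai (Shitz), and S.~Verd\'u, ``Mutual information and minimum mean-square error
in Gaussian channels,'' {\em IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005; arXiv:cs/0412108.

\end{thebibliography}

\end{document}
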